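# Projected Overrelaxation: Global Complexity Estimates and an Accelerated Variant

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the classical families of linear systems, overrelaxation reduces the number of Gauss–Seidel sweeps from order $\kappa$ to $\kappa^{1/2}$, where $\kappa$ is the condition number. On a narrower family, accelerated symmetric overrelaxation reduces it to $\kappa^{1/4}$. We prove that both speed-ups persist when an arbitrary separable convex term is added to the quadratic cost, as in complementarity, obstacle and $\ell_1$-regularized problems. The bounds hold from the first sweep, and their rates do not depend on the added term. The proofs use an envelope function, through which a projected sweep followed by a linear back substitution becomes a scaled gradient step.

## I. Introduction

The subject of this paper is the composite quadratic program

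$$\operatorname{minimize}\ F(x)=f(x)+g(x),\qquad f(x)=\tfrac12x'Ax-b'x,\quad g(x)=\sum_{i=1}^m g_i(x_i).\tag{1}$$

Here $x\in\mathbb R^n$ is divided into blocks $x_1,\dots,x_m$, each $g_i$ is proper, closed and convex, and $A$ is symmetric positive semidefinite with positive definite diagonal blocks. After a change of variables within each block we may write

$$A=I-L-L',$$

with $L$ strictly block lower triangular. We set $\mu=\lambda_{\min}(A)$. If $g$ is the indicator of the nonnegative orthant, (1) is the symmetric linear complementarity problem [1].

A standard method for (1) is projected successive overrelaxation (PSOR) [2]. Given $\omega\in(0,2)$, one sweep computes, for $i=1,\dots,m$,

$$x_i^{k+1}=\operatorname{prox}_{\omega g_i}\Big((1-\omega)x_i^k+\omega\Big(b_i-\sum_{j<i}A_{ij}x_j^{k+1}-\sum_{j>i}A_{ij}x_j^k\Big)\Big),\tag{2}$$

where $\operatorname{prox}_h(u)=\arg\min_z\{h(z)+\frac12\|z-u\|^2\}$. The choice $\omega=1$ gives cyclic block coordinate descent.

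For $g=0$ the benefit of overrelaxation is well understood. Young [3] showed that, for consistently ordered matrices, a suitable $\omega$ lowers the number of sweeps per digit of accuracy from order $\mu^{-1}$ to $\mu^{-1/2}$. Kahan extended this to Stieltjes matrices in any ordering; see [4]. If $\|L\|\le\frac12$, symmetric overrelaxation (SSOR) with Chebyshev acceleration needs only order $\mu^{-1/4}$ sweeps per digit [5], [6]. These results rest on the spectrum of an iteration matrix, and for $g\ne0$ there is no such matrix.

Much less is known in that case. Cryer [2] proved convergence of PSOR and showed that, under nondegeneracy, it eventually acts as linear SOR on a submatrix. This does not bound the number of sweeps that come first. Convergence under weaker assumptions is proved in [7], and linear convergence, with a rate depending on error bound constants, in [8]. The explicit estimates for cyclic coordinate descent are of order $\mu^{-1}$ at best [9], [10]. Order $\mu^{-1/2}$ is attained by other algorithms: accelerated proximal gradient methods [11], [12], accelerated cyclic dual averaging [13], and Douglas–Rachford splitting (DRS) with exact linear solves [14]; see also [15]. Exact block sweeps have been accelerated for two blocks [16]. The closest result to ours is the decomposition theorem of Li, Sun and Toh [17]. It gives acceleration in the SSOR metric for any number of blocks, but requires all the $g_i$ except one to vanish.

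To our knowledge it has thus remained open, since [2], whether the two classical speed-ups hold globally for problem (1).

### A. Our contribution

We show that both do.

1. The unmodified iteration (2), with Young's parameter, needs $O(\mu^{-1/2})$ sweeps per digit for every $g$. This holds for all consistently ordered matrices, and for Stieltjes or diagonally dominant matrices in any ordering. With a suitable $\omega$ it also holds for scalar finite element matrices.
2. For every $A$ and every $g$, the sweep can be accelerated in the SSOR metric. This removes the restriction to one nonsmooth block in [17]. If $\|L\|\le\frac12$, the resulting method needs $O(\mu^{-1/4})$ sweeps per digit. Without strong convexity, a restarted version has rate $O(1/k^4)$.

The acceleration in item 2 follows an idea of Patrinos, Stella and Bemporad [18]. They attach to DRS a real-valued envelope of the cost, read the iteration as a scaled gradient method on it, and apply Nesterov's acceleration. We likewise accelerate a scaled gradient step, for the splitting of $A$ into its two triangular halves. These are not symmetric, so the envelope of [18] is not available. Ours is an analogue that retains the two relations needed to analyze a gradient method.

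Section II introduces the envelope and relates it to DRS. Section III treats PSOR, and Section IV the accelerated method. Section V evaluates the bounds on two examples.

## II. The SOR Envelope

We assume that (1) has a solution, and write $x_\star$ for any solution and $F_\star$ for the optimal value. For $P\succeq0$ let $\|x\|_P^2=x'Px$. Define

$$\varepsilon=\tfrac1\omega-\tfrac12>0,\qquad B=\tfrac12I-L,\qquad M=\varepsilon I+B.$$

Then $A=B+B'$, and $M=\omega^{-1}I-L$ is invertible. Let $T(y)$ be the result of one sweep (2) started at $y$. The optimality conditions of the $m$ proximal steps combine into

$$0\in\nabla f(y)+M(T(y)-y)+\partial g(T(y)).\tag{3}$$

We use the notation

$$Z(y)=y-T(y),\qquad G(y)=MZ(y),\qquad s(y)=G(y)-\nabla f(y).$$

By (3), $s(y)\in\partial g(T(y))$. Each sweep therefore produces a convex quadratic minorant of $F$,

$$q_y(z)=f(z)+g(T(y))+s(y)'(z-T(y)).$$

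The *SOR envelope* is the real-valued function

$$F^{\rm SOR}_\omega(y)=q_y(y).$$

The associated metric is the SSOR preconditioner

$$H=\frac{MM'}{2\varepsilon}=\frac\varepsilon2I+\frac12A+\frac{BB'}{2\varepsilon}.\tag{4}$$

It satisfies $H\succeq A$, because $H-A=(\varepsilon I-B)(\varepsilon I-B)'/(2\varepsilon)$.

**Proposition 1.** *For all $\omega\in(0,2)$ and $y,z\in\mathbb R^n$,*

$$F(z)\ \ge\ F^{\rm SOR}_\omega(y)+G(y)'(z-y)+\tfrac12\|z-y\|_A^2,\tag{5a}$$

$$F^{\rm SOR}_\omega(y)-F(T(y))\ =\ \varepsilon\|Z(y)\|^2\ =\ \tfrac12\|G(y)\|_{H^{-1}}^2.\tag{5b}$$

*Proof.* See the Appendix. ∎

For $g=0$ the envelope is $f$ and $G=\nabla f$. In general we do not claim that the envelope is convex or differentiable. It acts as a first-order model, in the spirit of [19]: (5a) is the lower bound a gradient provides, and (5b) is the decrease a gradient step in the metric $H$ guarantees. Together they give

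$$F(T(y))\le F(z)+G(y)'(y-z)-\tfrac12\|G(y)\|_{H^{-1}}^2-\tfrac12\|z-y\|_A^2.\tag{6}$$

**Theorem 1.** *The functions $F$ and $F^{\rm SOR}_\omega$ have the same infimum and the same minimizers, namely the zeros of $Z$. Moreover,*

$$F(z)-F_\star\ge\tfrac12\|z-x_\star\|_A^2\qquad\text{for all }z.\tag{7}$$

*Proof.* By (5b), and (5a) with $z=y$,

$$F_\star\le F(T(y))=F^{\rm SOR}_\omega(y)-\varepsilon\|Z(y)\|^2\le F(y)-\varepsilon\|Z(y)\|^2.\tag{8}$$

Hence $F(y)=F_\star$ implies $F^{\rm SOR}_\omega(y)=F_\star$, which in turn implies $Z(y)=0$. If $Z(y)=0$, then $G(y)=0$ and $F^{\rm SOR}_\omega(y)=F(y)$. In that case (5a) shows that $y$ minimizes $F$ and that (7) holds with $x_\star=y$. ∎

### A. Triangular DRS as a scaled gradient method

Write $\partial F=\mathcal B+\mathcal C$, with $\mathcal B=B'$ and $\mathcal C=B-b+\partial g$. Both operators are maximal monotone. DRS [20] with stepsize $\gamma=1/\varepsilon$ and relaxation $\lambda$ reads

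$$y=(I+\gamma\mathcal B)^{-1}w,\qquad x=(I+\gamma\mathcal C)^{-1}(2y-w),\qquad w^+=w+\lambda(x-y).$$

The first equation says that $w=\gamma M'y$. The second then becomes (3), so $x=T(y)$. In the variable $y$, the third is

$$y^+=y-\lambda\varepsilon(M')^{-1}Z(y)=y-\tfrac\lambda2H^{-1}G(y).$$

Since $G(y)=\nabla q_y(y)$, this is a gradient step on the current model, with a scaling matrix that depends on neither $y$ nor $g$. It consists of one projected sweep and one *unprojected* back substitution. For $g=0$ it is Samarskii's alternate-triangular method [6]. A similar back substitution is used for multi-block ADMM in [21].

### B. Two conditions on the matrix

Our estimates involve $A$ through $\mu$ and through a constant $\beta>0$ or $\sigma>0$ such that

$$|u^*Bu|^2\le\tfrac\beta2\,(u^*Au)(u^*u)\qquad\text{for all }u\in\mathbb C^n,\tag{9}$$

$$BB'\preceq\tfrac\sigma2A.\tag{10}$$

Such constants exist whenever $A\succ0$, and (10) implies (9) with $\beta=\sigma$.

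Both conditions come from the linear theory. Condition (10) is the usual one for SSOR [6]. As for (9), an eigenvalue of linear SOR with unit eigenvector $u$ equals $(\varepsilon-\bar\zeta)/(\varepsilon+\zeta)$, where $\zeta=u^*Bu$. Condition (9) states that $|\zeta|^2\le\beta\operatorname{Re}\zeta$, which keeps this eigenvalue away from the unit circle.

We call $A$ *consistently ordered* if there are integers $\ell_1,\dots,\ell_m$ such that $\ell_i=\ell_j+1$ whenever $i>j$ and $A_{ij}\neq0$. Two-block and block tridiagonal matrices are examples.

**Proposition 2.** *In (ii) and (iii) the blocks are scalar and the ordering is arbitrary.*

*(i) If $A$ is consistently ordered, then (9) holds with $\beta=1$.*

*(ii) If $I-|L|-|L|'\succeq0$, with entrywise absolute values, then (9) holds with $\beta=1$. This covers Stieltjes matrices and rescaled diagonally dominant matrices.*

*(iii) Let $A=\sum_eA_e$, where each nonzero $A_e\succeq0$ is supported on an index set $J_e$ and has a kernel of dimension at most one in $\mathbb R^{J_e}$. Let $\lambda_e$ be its smallest positive eigenvalue, and let each index lie in at most $p$ of the sets $J_e$. Then (9) holds with $\beta=4p\max_e\|A_e\|_F^2/\lambda_e$.*

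*(iv) If $\|L\|\le\frac12$, then (10) holds with $\sigma=1$.*

*Proof.* See the Appendix. ∎

Case (iii) applies to Lagrange finite elements of fixed degree for a scalar, uniformly elliptic operator. On shape-regular meshes it gives a $\beta$ independent of the mesh size.

## III. Projected Overrelaxation

Garabedian [22] observed that linear SOR behaves like a damped wave equation. This suggests a Lyapunov function made of the cost and a quadratic cross term. We obtain the cross term from a factorization of $B$ (Lemma 1 in the Appendix).

**Theorem 2.** *Suppose that $\mu>0$ and that (9) holds. Choose $\delta\in(0,1]$ with $\beta\delta^2\le2\mu$, and set $\omega=2/(1+\beta\delta)$. Then for every $x^0\in\operatorname{dom}g$ the iterates (2) satisfy*

$$F(x^k)-F_\star\le10\Big(\frac{5-\delta}{5+\delta}\Big)^k\big(F(x^0)-F_\star\big).$$

*Proof.* Here $\varepsilon=\beta\delta/2$. By Lemma 1 there are real matrices $X,Y$ with

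$$X'X+Y'Y=\beta I,\qquad M=(\varepsilon+\tfrac\beta2)I-X'Y,\qquad A=(X-Y)'(X-Y).$$

Put $\Delta_k=F(x^k)-F_\star$ and $c=(1-\delta)/(2\delta)\ge0$, and define

$$Q(e)=\tfrac\varepsilon2\|e\|^2+\tfrac14\big(\|Xe\|^2-\|Ye\|^2\big),\qquad V_k=c\Delta_k+Q(x^k-x_\star).$$

*Step 1: decrease of $V_k$.* Write $e=x^k-x_\star$, $e_+=x^{k+1}-x_\star$ and $Z=Z(x^k)=e-e_+$. Apply (6) with $y=x^k$ and $z=x_\star$, and use

$$2e'Z=\|e\|^2-\|e_+\|^2+\|Z\|^2,\qquad \|e\|_A^2=\beta\|e\|^2-2(Xe)'(Ye).$$

This gives

$$\begin{aligned}\Delta_{k+1}&\le e'MZ-\varepsilon\|Z\|^2-\tfrac12\|e\|_A^2\\&=(\tfrac\varepsilon2+\tfrac\beta4)(\|e\|^2-\|e_+\|^2)+(\tfrac\beta4-\tfrac\varepsilon2)\|Z\|^2-\tfrac\beta2\|e\|^2+(Xe)'(Ye_+).\end{aligned}$$

The last term is bounded by

$$(Xe)'(Ye_+)\le\tfrac12\|Xe\|^2+\tfrac12\|Ye_+\|^2=\tfrac\beta2\|e\|^2-\tfrac12\|Ye\|^2+\tfrac12\|Ye_+\|^2.$$

Since $Q(e)=(\frac\varepsilon2+\frac\beta4)\|e\|^2-\frac12\|Ye\|^2$ and $\frac\beta4-\frac\varepsilon2=c\varepsilon$, we obtain

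$$\Delta_{k+1}\le Q(e)-Q(e_+)+c\,\varepsilon\|Z\|^2.$$

By (8), $\varepsilon\|Z\|^2\le\Delta_k-\Delta_{k+1}$. Therefore

$$V_{k+1}+\Delta_{k+1}\le V_k.\tag{11}$$

*Step 2: comparison of $V_k$ with $\Delta_k$.* Let $a=\|(X-Y)e\|=\|e\|_A$ and $r=\|(X+Y)e\|$. Then $a^2+r^2=2\beta\|e\|^2$, and $a^2\le2\Delta_k$ by (7). Since $\|Xe\|^2-\|Ye\|^2=((X-Y)e)'((X+Y)e)$,

$$\big|Q(e)-\tfrac\delta8(a^2+r^2)\big|\le\tfrac14ar.$$

Minimizing the resulting lower bound over $r$ gives

$$Q(e)\ge-\frac{1-\delta^2}{8\delta}\,a^2\ge-\frac{1-\delta^2}{4\delta}\,\Delta_k.$$

For the upper bound, $\mu\|e\|^2\le a^2$ and $\beta\delta^2\le2\mu$ imply $a^2+r^2\le4a^2/\delta^2$. In particular $r\le2a/\delta$, so $Q(e)\le a^2/\delta\le2\Delta_k/\delta$. Adding $c\Delta_k$ to both bounds,

$$\frac{(1-\delta)^2}{4\delta}\,\Delta_k\le V_k\le\frac{5-\delta}{2\delta}\,\Delta_k.\tag{12}$$

*Step 3: conclusion.* Let $\varrho=(5-\delta)/(5+\delta)$. By (11) and the upper bound in (12), $V_{k+1}\le\varrho V_k$. Using also the lower bound, for $k\ge1$,

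$$\frac{(1+\delta)^2}{4\delta}\,\Delta_k\le V_k+\Delta_k\le V_{k-1}\le\varrho^{k-1}\,\frac{5-\delta}{2\delta}\,\Delta_0=\varrho^k\,\frac{5+\delta}{2\delta}\,\Delta_0.$$

The claim follows because $2(5+\delta)/(1+\delta)^2\le10$. ∎

Since $\varrho\le e^{-2\delta/5}$, the cost gap is reduced by a factor $\tau$ within $\lceil\frac5{2\delta}\log\frac{10}\tau\rceil$ sweeps. When $\beta=1$ we may take $\delta=\sqrt{\mu(2-\mu)}$. This gives exactly Young's parameter

$$\omega_\star=\frac2{1+\sqrt{1-(1-\mu)^2}},$$

and smaller values of $\delta$ cover every $\omega\in(\omega_\star,2)$.

The order $\mu^{-1/2}$ cannot be improved. For $g=0$ and consistently ordered $A$, every $\omega$ gives a spectral radius of at least $\omega_\star-1=(1-\delta)/(1+\delta)$, with $\delta=\sqrt{\mu(2-\mu)}$ [3], [4]. We do not recover Young's constant: for small $\mu$ our exponent is about one tenth of his.

## IV. Fast Projected Overrelaxation

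Inequality (6) allows us to apply Nesterov's scheme [12, Sec. 2.2] to the gradient step of Section II-A. The projected sweep supplies the feasible iterate, and the back substitution supplies the direction. Starting from $v^0=x^0\in\operatorname{dom}g$, the method is

$$\begin{aligned}y^k&=x^k+\alpha_k(v^k-x^k),\\x^{k+1}&=T(y^k),\\u^k&=v^k+\rho_k(y^k-v^k),\\v^{k+1}&=u^k+\frac{2\varepsilon}{\theta_k}(M')^{-1}(x^{k+1}-y^k).\end{aligned}\tag{13}$$

Both parameter choices below have $\theta_k\in(0,1]$ and satisfy

$$y^k-(1-\theta_k)x^k=\theta_ku^k.\tag{14}$$

Write $\Delta_k=F(x^k)-F_\star$ and $G^k=G(y^k)$. Take (6) at $y=y^k$, and average the cases $z=x^k$ and $z=x_\star$ with weights $1-\theta_k$ and $\theta_k$. Dropping one nonpositive term and using (14), we get

$$\Delta_{k+1}\le(1-\theta_k)\Delta_k+\theta_k(G^k)'(u^k-x_\star)-\tfrac12\|G^k\|_{H^{-1}}^2-\tfrac{\theta_k}2\|y^k-x_\star\|_A^2.$$

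The last line of (13) is $v^{k+1}=u^k-\theta_k^{-1}H^{-1}G^k$. Completing the square therefore gives

$$\Delta_{k+1}+\tfrac{\theta_k^2}2\|v^{k+1}-x_\star\|_H^2\le(1-\theta_k)\Delta_k+\tfrac{\theta_k^2}2\|u^k-x_\star\|_H^2-\tfrac{\theta_k}2\|y^k-x_\star\|_A^2.\tag{15}$$

**Theorem 3.** *Let $\omega\in(0,2)$, $\alpha_k=\theta_k=2/(k+2)$ and $\rho_k=0$. Then for $k\ge1$ the iterates (13) satisfy*

$$F(x^k)-F_\star\le\frac{2\|x^0-x_\star\|_H^2}{(k+1)^2}.$$

*Proof.* Here $u^k=v^k$, and (14) is immediate. Drop the last term of (15) and divide by $\theta_k^2$. Since $\theta_0=1$ and $(1-\theta_k)/\theta_k^2\le1/\theta_{k-1}^2$ for $k\geq1$, the inequalities telescope to $\Delta_k/\theta_{k-1}^2\le\frac12\|x^0-x_\star\|_H^2$. ∎

**Theorem 4.** *Let $\omega\in(0,2)$, and let $\theta>0$ satisfy $\theta^2H\preceq A$. With $\theta_k=\rho_k=\theta$ and $\alpha_k=\theta/(1+\theta)$, the iterates (13) satisfy*

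$$F(x^k)-F_\star\le2(1-\theta)^k\big(F(x^0)-F_\star\big).$$

*Proof.* We have $\theta\le1$ because $H\succeq A$. Also $x^k=(1+\theta)y^k-\theta v^k$, which gives (14). By convexity of the squared norm and the assumption on $\theta$,

$$\theta^2\|u^k-x_\star\|_H^2\le(1-\theta)\theta^2\|v^k-x_\star\|_H^2+\theta\|y^k-x_\star\|_A^2.$$

Inserting this in (15) shows that $\Delta_k+\frac{\theta^2}2\|v^k-x_\star\|_H^2$ contracts by the factor $1-\theta$ at each step. By (7), its initial value is at most $2\Delta_0$. ∎

The best value is $\theta^2=\lambda_{\min}(H^{-1}A)$. The same number governs Chebyshev-accelerated SSOR for $g=0$, so every classical lower bound on it now applies to (1). In particular, we obtain the following.

**Theorem 5.** *Suppose that (10) holds.*

*(i) If $\mu>0$ and $\varepsilon=\sqrt{\sigma\mu/2}$, then Theorem 4 applies with*

$$\theta=\Big(\tfrac12+\sqrt{\tfrac{\sigma}{2\mu}}\Big)^{-1/2}.$$

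*(ii) Let $F(x^0)-F_\star\le D$. Suppose that every $x$ with $F(x)-F_\star\le D$ lies within distance $R>0$ of the solution set. Then, for $0<\tau<D$, a restarted version of the method of Theorem 3 reaches $F(x)-F_\star\le\tau$ within*

$$13\,(\sigma R^2/\tau)^{1/4}+2\lceil\log_2(D/\tau)\rceil$$

*iterations.*

*Proof.* By (4) and (10),

$$H\preceq\tfrac\varepsilon2I+\big(\tfrac12+\tfrac\sigma{4\varepsilon}\big)A.\tag{16}$$

Part (i) follows from $I\preceq A/\mu$.

For (ii), let $D_j=2^{-j}D$. Start stage $j$ from a point with cost gap at most $D_j$, and use $\varepsilon=\sqrt{\sigma D_j}/R$. Apply Theorem 3 with the nearest solution $x_\star$. By (16) and (7), the gap after $k$ iterations is at most

$$\frac{\varepsilon R^2+2D_j+\sigma D_j/\varepsilon}{(k+1)^2}=\frac{2\big(D_j+R\sqrt{\sigma D_j}\big)}{(k+1)^2}.$$

This is at most $D_{j+1}$ once $k+1\ge2+2(\sigma R^2/D_j)^{1/4}$. So stage $j$ needs at most $2+2(\sigma R^2/D_j)^{1/4}$ iterations. It remains to sum over the stages with $D_j>\tau$, using $2/(1-2^{-1/4})<13$. ∎

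Theorems 3 and 4 extend to nonquadratic differentiable $f$. Suppose that, for some $\eta\ge0$ and all $y,z$,

$$\tfrac\eta2\|z-y\|_A^2\le f(z)-f(y)-\nabla f(y)'(z-y)\le\tfrac12\|z-y\|_A^2,$$

and define $T$ by (3). Combine the lower bound at $z$, the upper bound at $T(y)$, and the subgradient inequality for $s(y)$. The result is (6), and hence (7), with $\eta A$ in place of $A$. The two proofs then go through unchanged, provided the hypothesis of Theorem 4 is replaced by $\theta^2H\preceq\eta A$.

## V. Examples

The figures in this section are evaluations of the bounds above. We report no numerical experiments.

### A. Obstacle problems

Let $A$ be the standard finite difference Dirichlet Laplacian on the unit cube of $\mathbb R^d$, with mesh size $h$, unit diagonal and lexicographic ordering. Let $g$ encode any upper and lower obstacles.

The matrix $A$ is consistently ordered, and $\mu=1-\cos\pi h$. The rows and columns of $|L|$ have sums at most $\frac12$, so $\|L\|\le\frac12$. Hence $\beta=\sigma=1$. To reduce the cost gap by a factor $\tau$, the following iteration counts suffice.

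| Method | Iterations | $h=10^{-3}$, $\tau=10^{-8}$ |
|---|---|---|
| Accelerated proximal gradient | $O(h^{-1}\log\frac1\tau)$ | about 12,200 |
| PSOR, $\omega=2/(1+\sin\pi h)$ (Theorem 2) | $O(h^{-1}\log\frac1\tau)$ | about 16,500 |
| Fast PSOR (Theorem 5(i)) | $O(h^{-1/2}\log\frac1\tau)$ | 342 |

Each iteration of each method costs $O(dn)$ operations. For this particular problem, multilevel methods [24] and graph-based solvers [25] can be asymptotically faster than any of the three. They use structure that (2) and (13) do not require.

### B. General matrices

Theorems 3 and 4 need neither (9) nor (10). They apply, for instance, to coordinate descent for $\ell_1$-regularized least squares. With $\varepsilon=\|B\|$,

$$\|H\|\le\frac{(\varepsilon+\|B\|)^2}{2\varepsilon}=2\|B\|\le(1+\lceil\log_2m\rceil)\,\|A\|.$$

The last inequality is the usual bound for triangular truncation. Repeated bisection writes $L$ as a sum of $\lceil\log_2m\rceil$ layers. Each layer consists of off-diagonal submatrices of $A-\frac12\|A\|I$, up to sign, lying in disjoint rows and disjoint columns. Each therefore has norm at most $\frac12\|A\|$, and so does $\frac12I$.

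With this choice of $\varepsilon$, the iteration bound for (13) exceeds that of the accelerated proximal gradient method by at most a factor $O(\sqrt{\log m})$. As the first example shows, other choices of $\varepsilon$ can make it far smaller.

## VI. Conclusions & Future Work

We extended the two classical speed-ups of overrelaxation from linear systems to quadratic programs with an arbitrary separable convex term. Both follow from one property of the SOR envelope: a projected sweep satisfies the same inequality as a gradient step in the SSOR metric.

Two questions remain. One is the exact worst-case constant in Theorem 2. The other is how to choose $\omega$ adaptively when no lower bound on $\mu$ is known.

## Appendix

*Proof of Proposition 1.* Since $s(y)\in\partial g(T(y))$, we have $q_y\le F$, with equality at $T(y)$. The function $q_y$ is quadratic with Hessian $A$, and $\nabla q_y(y)=\nabla f(y)+s(y)=G(y)$. Hence

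$$q_y(z)=F^{\rm SOR}_\omega(y)+G(y)'(z-y)+\tfrac12\|z-y\|_A^2,$$

which proves (5a).

Now take $z=T(y)$ and write $Z=Z(y)$. Since $M+M'=2\varepsilon I+A$,

$$F(T(y))=F^{\rm SOR}_\omega(y)-Z'MZ+\tfrac12Z'AZ=F^{\rm SOR}_\omega(y)-\varepsilon\|Z\|^2.$$

Finally, $\|G(y)\|_{H^{-1}}^2=2\varepsilon\|M^{-1}G(y)\|^2=2\varepsilon\|Z\|^2$. ∎

*Proof of Proposition 2.* Let $u\in\mathbb C^n$ be a unit vector and $\zeta=u^*Bu=\frac12-u^*Lu$. Since $u^*Au=2\operatorname{Re}\zeta$, condition (9) with $\beta=1$ is equivalent to $|u^*Lu|\le\frac12$.

(i) For real $t$, let $U$ be the block diagonal unitary matrix whose $j$th block is $e^{\mathrm it\ell_j}I$. Then $ULU^*=e^{\mathrm it}L$. Choose $t$ with $e^{\mathrm it}u^*Lu\ge0$, and put $w=U^*u$. Then

$$2|u^*Lu|=w^*(L+L')w=1-w^*Aw\le1.$$

(ii) We have $2|u^*Lu|\le|u|'(|L|+|L|')|u|\le1$.

(iii) Let $B_e$ be the lower triangular part of $A_e$ with its diagonal halved. Then $B=\sum_eB_e$, $A_e=B_e+B_e'$ and $\|B_e\|\le\|A_e\|_F/\sqrt2$.

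Decompose the restriction of $u$ to $J_e$ as $u_e=u_0+u_1$, with $u_0\in\ker A_e$ and $u_1\perp\ker A_e$. The vector $u_0$ is a complex multiple of a real vector, so $u_0^*B_eu_0=\frac12u_0^*A_eu_0=0$. It follows that

$$|u_e^*B_eu_e|=|u_1^*B_eu_e+u_0^*B_eu_1|\le2\|B_e\|\,\|u_1\|\,\|u_e\|\le\frac{\sqrt2\,\|A_e\|_F}{\sqrt{\lambda_e}}\,(u^*A_eu)^{1/2}\,\|u_e\|.$$

Sum over $e$, apply the Cauchy–Schwarz inequality, and use $\sum_e\|u_e\|^2\le p$.

(iv) This follows from the identity $BB'=\frac12A+LL'-\frac14I$. ∎

The remaining lemma is the factorization behind Theorem 2. It rests on Ando's theorem [23]: if a complex square matrix $K$ satisfies $|u^*Ku|\le u^*u$ for all $u$, then there is a Hermitian matrix $N$ such that

$$\begin{pmatrix}I+N&K\\K^*&I-N\end{pmatrix}\succeq0.\tag{17}$$

**Lemma 1.** *If (9) holds, there are $X,Y\in\mathbb R^{2n\times n}$ such that*

$$X'X+Y'Y=\beta I,\qquad B=\tfrac\beta2I-X'Y,\qquad A=(X-Y)'(X-Y).$$

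*Proof.* Let $K=I-\frac2\beta B$. For a unit vector $u$ and $\zeta=u^*Bu$, condition (9) gives

$$|u^*Ku|^2=1-\frac4{\beta^2}\big(\beta\operatorname{Re}\zeta-|\zeta|^2\big)\le1.$$

Hence (17) holds for some Hermitian $N$. Since $K$ is real, averaging (17) with its complex conjugate lets us take $N$ real.

Write $\beta/2$ times the matrix in (17) as $(X\ \,Y)'(X\ \,Y)$. Its blocks give the first two identities. The third follows from $A=B+B'=\beta I-X'Y-Y'X$. ∎
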